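# Pinning Down the Negative Perceptron Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical perceptron with margin $-t<0$ is a basic example of a random constraint satisfaction problem with continuous variables and non-convex constraints, and a standard model of jamming. Its free energy has recently been expressed through Parisi-type variational problems, while the explicit bounds on its capacity (Montanari, Zhong, Zhou 2024) agree to leading order in $t$. We determine the capacity up to a vanishing additive error on its natural scale. With $\Psi$ the Gaussian tail function, the threshold density $\alpha$ satisfies $\alpha\Psi(t)=\ln t+\ln\ln t+1+\frac12\ln\frac\pi2+o_t(1)$. We also show that the solution set has exponentially many connected components in a wide range of densities below the threshold, and we compute the exponent asymptotically. The proof is a second moment argument for the number of jammed configurations.

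## 1 Introduction

Statistical physicists have drawn a detailed picture of random constraint satisfaction problems ('CSPs') with continuous variables [10, 11, 13]. According to this picture, as non-convex constraints are added, the solution set breaks into small pieces, which then shrink and disappear. The last pieces vanish at the *jamming transition*, which is the threshold for the existence of solutions. For convex constraints the threshold has been understood rigorously for a long time [6, 20, 21].

Without convexity, explicit results are much harder to obtain. The usual route to a lower bound is to compute two moments of the volume of the solution set. But the volume is dominated by the largest pieces, whereas satisfiability only requires that some piece survives, however small. In this paper we close the resulting gap for the *negative spherical perceptron* by counting special points of the pieces instead of measuring them.

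To define the model, fix $t>0$ and $\alpha>0$, and let $m=\lceil\alpha n\rceil$. Let $G$ be an $m\times n$ matrix whose rows $g_1,\dots,g_m$ are independent standard Gaussian vectors. The set of *solutions* is
$$\mathcal S(t)=\{x\in\mathbb S^{n-1}:\langle g_i,x\rangle\le t\text{ for all }i\}.$$
Up to the sign of $G$, this is the perceptron with margin $\kappa=-t$. Let $\varphi$ be the standard normal density and $\Psi(t)=\int_t^\infty\varphi$. We measure the density by the *load*
$$a=\alpha\Psi(t),$$
so that a fixed point violates about $an$ constraints. An event holds *with high probability* ('w.h.p.') if its probability is $1-o(1)$ as $n\to\infty$ with $t,\alpha$ fixed.

Montanari, Zhong and Zhou [17] proved that solutions cease to exist at load
$$a=(1+o_t(1))\ln t,\tag{1.1}$$
where $o_t(1)$ vanishes as $t\to\infty$. Our main result replaces the error $o_t(\ln t)$ by one that tends to zero.

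**Theorem 1.1.** *Let*
$$a_*(t)=\ln t+\ln\ln t+1+\tfrac12\ln\tfrac\pi2,\qquad \varepsilon_t=2(\ln t)^{-1/4}.$$
*For all sufficiently large $t$, w.h.p. $\mathcal S(t)\neq\emptyset$ if $a\le a_*(t)-\varepsilon_t$, and w.h.p. $\mathcal S(t)=\emptyset$ if $a\ge a_*(t)+\varepsilon_t$.*

The theorem has a geometric reformulation. For $\alpha>2$, the quantity $R=\min_{|x|=1}\max_i\langle g_i,x\rangle$ is w.h.p. the radius of the largest ball around the origin inside the Gaussian polytope $\operatorname{conv}(g_1,\dots,g_m)$.

**Corollary 1.2.** *W.h.p. $\alpha\Psi(R)=\frac12\ln\ln\alpha+\ln\ln\ln\alpha+1+\frac12\ln\frac\pi4+o_\alpha(1)$, where $o_\alpha(1)$ vanishes as $\alpha\to\infty$.*

The constant term in $a_*(t)$ reflects the geometry of the solution set, which we discuss next.

## 2 Jamming and the second moment method

***The volume.*** This paragraph is informal and is not used in the proofs. Let $\sigma$ be the uniform probability measure on the sphere. Then $\mathrm E\,\sigma(\mathcal S(t))\approx e^{-an}$. Pairs of points at angle $\theta\ll1/t$ contribute about
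$$\exp\big[n\big(\ln\theta+a-at\theta/\sqrt{2\pi}\big)\big]$$
to the ratio of the second moment to the squared first moment. The exponent peaks at $\theta=\sqrt{2\pi}/(at)$, and the peak is positive once $a>a_*(t)-\ln\pi+o_t(1)$. Thus the plain second moment method stops an additive $\ln\pi$ short of the threshold, because of pairs of nearby solutions. In discrete CSPs the analogous obstruction is associated with *condensation*, where a few clusters carry most of the solutions [15].

***Counting jammed configurations.*** Consider a connected component of $\mathcal S(t)$ and lower $t$ until it is about to disappear. What is left is a point held in place by $n$ tight constraints that exert balanced forces on it. The expected number of such points turns out to be roughly $e^{\Sigma n}$, where
$$\Sigma=\Sigma(\alpha,t)=1+\ln\frac\alpha2-\frac{t^2}2-a=\ln(at)+1+\frac12\ln\frac\pi2-a+O(t^{-2}).\tag{2.1}$$
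If a component were a generic convex polytope, it would contain just one such point, whatever its volume. The components are not convex, but they are so small that the curvature of the sphere has little effect on them. We turn this observation into a bound on the number of nearby pairs of jammed points, and obtain the following.

**Theorem 2.1.** *There are absolute constants $t_0,a_0$ such that for $t\ge t_0$ and $a\ge a_0$ the number $N(t)$ of connected components of $\mathcal S(t)$ has these properties.*

1. *W.h.p. $N(t)\le\exp[(\Sigma+2\Psi(t))n]$.*
2. *If $\Sigma\ge a^{-1/4}$, then w.h.p. $N(t)\ge\exp[(\Sigma-a^{-1/4})n]$.*

Theorem 1.1 follows by locating the zero of $\Sigma$. It implies in turn that the mean volume is misleading in a window of constant width below the threshold.

**Corollary 2.2.** *There is an absolute constant $c>0$ such that for large $t$ and $a\ge a_*(t)-c$, w.h.p. $\sigma(\mathcal S(t))\le e^{-n/100}\,\mathrm E\,\sigma(\mathcal S(t))$.*

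## 3 Related work

***Rigorous work.*** The threshold at margin zero is $\alpha=2$ [6, 24]. Gardner's formula [13] for positive margins was proved by Shcherbina and Tirozzi [20], and again by Stojnic [21]. For negative margins Stojnic [21, 22] obtained upper bounds. The closest predecessor of Theorem 1.1 is (1.1), which [17] derives from a second moment argument and a Gaussian comparison inequality.

Variational formulas for the limiting free energy at all densities were recently obtained by Aronow and Lopatto [1] and by OpenAI [18a]; see Chen and Mourrat [4] for an account. The preprint [1], which we know only through [4], also addresses the capacity at negative margins. A sharp threshold at $\kappa=-1$ is proved in [18b]. Our proofs use none of these results. Theorem 1.1 gives a closed expression rather than a variational characterisation. Theorem 2.1 concerns the topology of the solution set, which a free energy formula does not by itself describe.

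***The statistical mechanics picture.*** Franz and Parisi [10] proposed the negative perceptron as a model of jamming. Its phase diagram was derived by the replica method in [2, 11]. Kent-Dobias [14] studies the solution set, non-rigorously, by counting wedged and inscribed spheres. The latter are closely related to our jammed configurations.

***Techniques.*** The main contribution of this paper is the lower bound. The upper bound is a Gaussian version of the argument of Bürgisser, Cucker and Lotz [3] for random caps on a sphere. Coja-Oghlan and Panagiotou [5] introduced, for random $k$-NAESAT, the technique of getting past condensation by taking moments of a proxy for the number of clusters. Ding, Sly and Sun [7] determined the $k$-SAT threshold for large $k$ by counting clusters. Combining a weak second moment bound with a concentration inequality is an idea of Frieze [12].

## 4 Jammed sets and the first moment

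*From here on $t$ and $a$ exceed sufficiently large absolute constants, and $n$ is large in terms of $t,\alpha$. We write $\Psi=\Psi(t)$. The notation $X\lesssim Y$ means $X\le n^CY$, where $C$ depends only on $t,\alpha$. Degenerate configurations of probability zero are ignored. Appendix A lists the standard facts that we use.*

Set
$$q=\tfrac12e^{-t^2/2},\qquad B=\alpha q=a\sqrt{\pi/2}\;\varphi(t)/\Psi,\qquad\text{so that}\qquad\Sigma=1+\ln B-a.$$
The bounds $t<\varphi(t)/\Psi<t+1/t$ give the second equality in (2.1), and also
$$at\le B\le2at.\tag{4.1}$$

Let $I\subset[m]$ have size $n$. The points $(g_i)_{i\in I}$ span an affine hyperplane $\{z:\langle z,x_I\rangle=h_I\}$ with unit *normal* $x_I$ and *height* $h_I>0$. Let $W_I$ be the $n\times(n-1)$ matrix whose rows are the vectors $g_i-h_Ix_I$, written in an orthonormal basis of $x_I^\perp$ that depends only on $x_I$. The *forces* of $I$ are the unique reals $(\lambda_i)_{i\in I}$ with
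$$\sum_{i\in I}\lambda_i=1,\qquad\sum_{i\in I}\lambda_ig_i=h_Ix_I.\tag{4.2}$$
We call $I$ *balanced* if all forces are non-negative, and *supporting* if $\langle g_j,x_I\rangle\le h_I$ for all $j\in[m]$. A set with both properties is *jammed*.

**Lemma 4.1.** *W.h.p. every component of $\mathcal S(t)$ contains the normal of a jammed set of height at most $t$.*

*Proof.* Since $\alpha>2$, Fact A.1 shows that w.h.p. $H(x)=\max_i\langle g_i,x\rangle$ is positive on the sphere. The compact semialgebraic set $\mathcal S(t)=\{H\le t\}$ has finitely many components. Hence a minimiser $x$ of $H$ on a component is a local minimiser of $H$ on the sphere.

Consequently $v=x/H(x)$ is a local maximiser of $|v|^2$ on the polytope $\{v:Gv\le\mathbf 1\}$. By strict convexity $v$ is a vertex, and by general position its set $I$ of tight constraints has size $n$. This set is supporting, with $x_I=x$ and $h_I=H(x)\le t$. The first order optimality condition gives $v=\sum_{i\in I}c_ig_i$ with $c_i\ge0$. Taking the inner product with $v$ yields $\sum c_i=|v|^2$. Thus $\lambda_i=c_i/|v|^2$ solves (4.2). ∎

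**Proposition 4.2.** *For a fixed $I$, the height $h_I$ has density $\sqrt{2n/\pi}\,e^{-nh^2/2}$ on $(0,\infty)$ and is independent of $W_I$. The law of $W_I$ is that of a standard Gaussian matrix $W$ reweighted by $|\det(\mathbf 1,W)|$. Moreover, $I$ is balanced with probability $2^{1-n}\sqrt n$, independently of $h_I$.*

*Proof.* The first two assertions follow by inserting the Gaussian density into (A.1). Let $\pm\nu$ be the unit vectors with $W^T\nu=0$, and let $\Delta=\det(W^TW)^{1/2}$. Then
$$|\det(\mathbf 1,W)|=|\langle\mathbf 1,\nu\rangle|\,\Delta,\qquad\lambda=\nu/\langle\mathbf 1,\nu\rangle.\tag{4.3}$$
For a standard Gaussian $W$, rotational invariance shows that $\pm\nu$ is uniform and independent of $W^TW$. The weight (4.3) factorises, so the independence survives the reweighting.

Write $\nu=\zeta/|\zeta|$ with $\zeta$ standard Gaussian in $\mathbb R^n$. Then $\lambda$ is distributed as $\zeta/\langle\mathbf 1,\zeta\rangle$ under the Gaussian law reweighted by $|\langle\mathbf 1,\zeta\rangle|$. The set is balanced iff all $\zeta_i$ have the same sign. This has probability $2^{1-n}\,\mathrm E|\zeta|_1/\mathrm E|\langle\mathbf 1,\zeta\rangle|=2^{1-n}\sqrt n$. ∎

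*Proof of Theorem 2.1, part 1.* The expected number of jammed sets of height at most $t$ equals
$$\binom mn2^{1-n}\sqrt n\int_0^t\sqrt{2n/\pi}\;e^{-nh^2/2}(1-\Psi(h))^{m-n}\,dh.\tag{4.4}$$
On $[0,t]$ the function $-h^2/2-(\alpha-1)\Psi(h)$ is increasing, because its derivative satisfies
$$(\alpha-1)\varphi(h)-h\ge t\big((\alpha-1)\Psi-1\big)>0.$$
As $\binom mn\lesssim(e\alpha)^n$, the expression (4.4) is $\lesssim e^{(\Sigma+\Psi)n}$. Now apply Markov's inequality and Lemma 4.1. ∎

## 5 The second moment

Put
$$\gamma=a^{-1/3},\qquad\varepsilon=a^{-3/10},\qquad\eta=t^{-6},\qquad\omega=t^{-20}.$$
In statements 5.2–5.5 and their proofs we assume that $\Sigma\ge\varepsilon$. By (4.1), $\Sigma>0$ forces $a\le t$. Hence $\varepsilon\ge100\,\omega$, while $a\Psi$, $ae^{-t^2/8}$ and $e^{-t^2/40}$ are all smaller than $\omega/100$.

***Good sets.*** A jammed set with many tiny forces might have many jammed neighbours. We therefore count only sets with typical forces.

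**Definition 5.1.** *A set $I$ of size $n$ is* regular *if*

- **R1.** $t-1/n\le h_I\le t$;
- **R2.** *all forces are at least $n^{-3}$, and at most $\gamma n/2$ of them are smaller than $\gamma/(2n)$;*
- **R3.** *the operator norm of $W_I$ is at most $3\sqrt n$.*

*It is* good *if it is regular and supporting. A unit vector $x$ is* caged *if every unit vector $y$ with $\angle(x,y)=1/t$ satisfies $\langle g_j,y\rangle\ge t+2/t$ for at least $n$ indices $j$.*

The normal of a good set lies in $\mathcal S(t)$. Let $Z$ be the number of good sets, and let $Z'$ be the number of those whose normal is caged. Let $Q$ be the number of ordered pairs $(I,J)$ of good sets, possibly equal, with $\angle(x_I,x_J)\le2/t$. The next two propositions are proved in Appendices B and C.

**Proposition 5.2.** *We have $\mathrm EZ\ge e^{(\Sigma-\omega)n}$ and $\mathrm EZ'=(1-o(1))\mathrm EZ$.*

**Proposition 5.3.** *We have $\mathrm EQ\le e^{\varepsilon n}\,\mathrm EZ$ and $\mathrm E[Z^2]\le e^{(\Sigma+\omega)n}\,\mathrm EZ$.*

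***Boosting the probability.*** These estimates produce solutions only with probability about $e^{-2\omega n}$. However, $\omega$ is so small that Gaussian concentration yields very accurate approximate solutions w.h.p. The following lemma, proved in Appendix D, turns them into exact ones.

**Lemma 5.4.** *W.h.p. every unit vector $x$ with $|(Gx-t\mathbf 1)_+|\le\eta\sqrt n$ is at angle less than $1/t$ from a point of $\mathcal S(t+2t^{-4})$.*

**Corollary 5.5.** *W.h.p. $N(t+2t^{-4})\ge e^{(\Sigma-3\varepsilon)n}$.*

*Proof.* As $Z'\le Z$, the Paley–Zygmund inequality and the two propositions give
$$\mathrm P[Z'\ge\mathrm EZ/3]\ge\frac{(\mathrm EZ')^2}{4\,\mathrm E[Z^2]}\ge\tfrac15e^{-2\omega n}.$$
By Markov's inequality, $\mathrm P[Q>e^{2\varepsilon n}\mathrm EZ]\le e^{-\varepsilon n}$. So with probability at least $e^{-3\omega n}$ we have both $Z'\ge\mathrm EZ/3$ and $Q\le e^{2\varepsilon n}\mathrm EZ$.

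On this event, join two sets counted by $Z'$ if their normals are at angle at most $2/t$. By Turán's theorem this graph has an independent set of size at least $Z'^2/Q\ge e^{(\Sigma-3\varepsilon)n}$. Let $\mathcal A$ be the set of matrices that admit at least $e^{(\Sigma-3\varepsilon)n}$ caged points of $\mathcal S(t)$ at pairwise angles greater than $2/t$. We have shown that $\mathrm P[G\in\mathcal A]\ge e^{-3\omega n}$.

Since $\eta^2/4>3\omega$, Fact A.3(ii) shows that w.h.p. there is $G'\in\mathcal A$ within Frobenius distance $\eta\sqrt n$ of $G$. In particular, $|(G-G')y|\le\eta\sqrt n$ for all unit vectors $y$.

Let $x$ be one of the points provided by $G'$, and consider the open cap of radius $1/t$ around $x$. By Lemma 5.4, this cap meets the set $\mathcal S(t+2t^{-4})$ of $G$. If $y$ is on the boundary of the cap, then at least $n$ coordinates of $G'y$ are at least $t+2/t$. Hence some coordinate of $Gy$ is at least $t+2/t-\eta>t+2t^{-4}$. Thus the cap contains an entire component of $\mathcal S(t+2t^{-4})$. The caps are disjoint, so these components are distinct. ∎

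*Proof of Theorem 2.1, part 2.* Choose $t'\in(t-1,t)$ with $t'+2t'^{-4}=t$. Since $a\le t$, we have
$$a'=\alpha\Psi(t')=a(1+O(t^{-3})),\qquad\Sigma(\alpha,t')=\Sigma+O(t^{-2})=\Sigma+O(a^{-2}).$$
Hence $\Sigma(\alpha,t')\ge a'^{-3/10}$ and $\Sigma(\alpha,t')-3a'^{-3/10}\ge\Sigma-a^{-1/4}$. Apply Corollary 5.5 at $t'$. ∎

*Proof of Theorem 1.1.* By monotonicity in $\alpha$ it suffices to consider $a=a_*(t)\pm\varepsilon_t$. Then $a=(1+o_t(1))\ln t$, and (2.1) gives
$$\Sigma=\mp\varepsilon_t+\ln\frac a{\ln t}+O(t^{-2})=\mp\varepsilon_t+O\Big(\frac{\ln\ln t}{\ln t}\Big).$$
For the upper sign, $\Sigma+2\Psi<0$ and so $N(t)=0$ w.h.p. For the lower sign, $\Sigma\ge a^{-1/4}$ and so $N(t)\ge1$ w.h.p. ∎

*Proof of Corollary 1.2.* Let $A(\alpha)$ be the right-hand side without its error term. Fix $\delta>0$ and define $t_\pm$ by $\alpha\Psi(t_\pm)=A(\alpha)\pm\delta$. Then $t_\pm\sim\sqrt{2\ln\alpha}$, whence $a_*(t_\pm)=A(\alpha)+o_\alpha(1)$. As $R\le t$ iff $\mathcal S(t)\ne\emptyset$, Theorem 1.1 gives $t_+<R\le t_-$ w.h.p. for large $\alpha$. ∎

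## Appendix A Preliminaries

**Fact A.1** (Wendel [24]). *If $\alpha>2$, then w.h.p. the origin is an interior point of $\operatorname{conv}(g_1,\dots,g_m)$.*

**Fact A.2** (Blaschke–Petkantschin formulas [19, Theorems 7.2.7 and 7.2.1]). *There are constants $c_n,c'_\ell$ such that for measurable $f\ge0$ and any $p\in\mathbb R^{\ell+1}$,*
$$\int_{(\mathbb R^n)^n}f=c_n\int_{\mathbb S^{n-1}}\int_0^\infty\int_{(x^\perp)^n}f(hx+w_1,\dots,hx+w_n)\,|\det(\mathbf 1,W)|\,dw\,dh\,\sigma(dx),\tag{A.1}$$
$$\int_{(\mathbb R^{\ell+1})^\ell}f=c'_\ell\int_{\mathbb S^\ell}\int_{(p+y^\perp)^\ell}f(z_1,\dots,z_\ell)\,|\det(z_1-p,\dots,z_\ell-p)|\,dz\,\sigma(dy).\tag{A.2}$$
*Here $W$ has rows $w_i$, and vectors in $x^\perp$ and $y^\perp$ are written in orthonormal bases.*

Let $\chi_j$ denote the length of a standard Gaussian vector in $\mathbb R^j$. As $\operatorname{Var}\chi_j\le1$, we have $\mathrm E\chi_j\ge\sqrt{j-1}$.

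**Fact A.3.** *Let $X$ be a standard Gaussian vector or matrix.*

- (i) *If $f$ is $1$-Lipschitz, then $\mathrm P[f(X)\ge\mathrm Ef(X)+r]\le e^{-r^2/2}$ for $r\ge0$.*
- (ii) (Maurey [16]) *For measurable $\mathcal A$ and $r\geq0$, $\mathrm P[X\in\mathcal A]\cdot\mathrm P[\operatorname{dist}(X,\mathcal A)\ge r]\le e^{-r^2/4}$.*
- (iii) (Gordon [9]) *If $X$ is $m\times d$ and $T\subset\mathbb S^{m-1}$ is closed and non-empty, then $\mathrm E\min_{\lambda\in T}|X^T\lambda|\ge\mathrm E\chi_d-w(T)$. Here $w(T)=\mathrm E\max_{\lambda\in T}\langle\lambda,\zeta\rangle$, with $\zeta$ standard Gaussian in $\mathbb R^m$.*
- (iv) ([23, Section 7.3]) *If $X$ is $n\times(n-1)$, then $\mathrm P[\|X\|>3\sqrt n]\le e^{-n/2}$.*

**Fact A.4** (Vapnik–Chervonenkis bound; [8], [23, Section 8.3] and the bounded differences inequality). *There is an absolute constant $C$ with the following property. Given $s\ge n$ i.i.d. points in $\mathbb R^{n-1}$, with probability at least $1-e^{-n}$ the fraction of points in every half-space is within $C\sqrt{n/s}$ of the probability of that half-space.*

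**Fact A.5.** *A cap of angular radius $\theta\le\pi/2$ in $\mathbb S^\ell$, $\ell\ge1$, has normalised measure at most $\sin^\ell\theta$.*

*Proof.* The measure is proportional to $\int_0^{\sin\theta}r^{\ell-1}(1-r^2)^{-1/2}dr$. Substituting $r=r'\sin\theta$ bounds this by $\sin^\ell\theta$ times its value at $\theta=\pi/2$. ∎

## Appendix B Proof of Proposition 5.2

We first show that a fixed set $I$ satisfies R2 and R3 w.h.p. given that it is balanced. By the proof of Proposition 4.2, its forces are then distributed as $|\zeta_i|/|\zeta|_1$ under the Gaussian law reweighted by $|\zeta|_1/\mathrm E|\zeta|_1$. This weight has second moment at most $\pi/2$. By the Cauchy–Schwarz inequality we may therefore argue under the unweighted law. There, w.h.p. $|\zeta|_1\le n$, all $|\zeta_i|\ge n^{-2}$, and at most $\gamma n/2$ indices have $|\zeta_i|<\gamma/2$. The last claim holds because $\mathrm P[|\zeta_1|<\gamma/2]\le0.4\gamma$. This gives R2.

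Next, $W_I^TW_I$ is independent of the forces, and its law is reweighted by $\Delta$. Under the Gaussian law, Gram–Schmidt orthogonalisation writes $\Delta$ as a product of independent variables $\chi_2,\dots,\chi_n$. So $\mathrm E\Delta^2/(\mathrm E\Delta)^2\le\prod_{j=2}^nj/(j-1)=n$. Cauchy–Schwarz and Fact A.3(iv) now give R3.

Hence $\mathrm EZ$ is $1-o(1)$ times (4.4) with the integral restricted to $[t-1/n,t]$. It follows that
$$\frac1n\ln\mathrm EZ\to\ln\alpha+(\alpha-1)\ln\frac\alpha{\alpha-1}-\ln2-\frac{t^2}2+(\alpha-1)\ln(1-\Psi)\ge\Sigma-\frac1\alpha-a\Psi>\Sigma-\omega.$$

For the second assertion, condition on $(g_i)_{i\in I}$ and on $I$ being good. The other rows are then independent. The variable $\langle g_j,x_I\rangle$ is a standard Gaussian conditioned to be at most $h_I$. The projection $w_j$ of $g_j$ onto $x_I^\perp$ is standard Gaussian and independent of $\langle g_j,x_I\rangle$.

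Let $T$ be the set of $j\notin I$ with $\langle g_j,x_I\rangle\ge t-1/t$. Each $j\notin I$ lies in $T$ with probability at least $(1/t-1/n)\varphi(t)\ge\Psi$. Thus $|T|\ge an/2$ w.h.p. By Fact A.4, w.h.p. for every unit vector $u\in x_I^\perp$ the number of $j\in T$ with $\langle w_j,u\rangle\ge4$ is at least
$$\big(\Psi(4)-C\sqrt{2/a}\big)\,an/2\ge n.$$
For each such $j$ and $y=x_I\cos(1/t)+u\sin(1/t)$,
$$\langle g_j,y\rangle\ge(t-1/t)\cos(1/t)+4\sin(1/t)\ge t+2/t.$$
So $x_I$ is caged with conditional probability $1-o(1)$, uniformly in $(g_i)_{i\in I}$. ∎

## Appendix C Proof of Proposition 5.3

### C.1 Outline

Fix a set $I$ and rows $(g_i)_{i\in I}$ that make it regular. Write $x=x_I$ and $h=h_I$. For $0<\theta\le\pi$, let $Y(\theta)$ be the expected number of good sets $J\ne I$ with
$$h_J\ge h\qquad\text{and}\qquad\theta-1/n\le\angle(x,x_J)\le\theta,$$
given these rows and given that $I$ is supporting. The following bounds are uniform in $\theta$ and in the fixed rows.

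**Lemma C.1.** *If $\theta\le2/t$, then $Y(\theta)\lesssim e^{\varepsilon n/2}$.*

**Lemma C.2.** *If $\theta>2/t$, then $Y(\theta)\lesssim e^{(\Sigma+\omega/2)n}$.*

*Proof of Proposition 5.3.* Pairs with $I=J$ contribute $\mathrm EZ$ to both $\mathrm EQ$ and $\mathrm E[Z^2]$. Among the other pairs we may restrict to $h_J\ge h_I$ at the cost of a factor $2$. Cover the relevant range of angles by $O(n)$ intervals $[\theta-1/n,\theta]$, apply the two lemmas, and recall that $\varepsilon\le\Sigma$. ∎

### C.2 The rows of the second set

Let $\mathrm P_0$ be the law under which the rows outside $I$ are independent standard Gaussians. For $J\ne I$, let $\mathcal E_J(\theta)$ be the event that

- $J$ is regular and $h_J\ge h$,
- $\angle(x,x_J)\le\theta$, and
- $\langle g_j,x\rangle\le h$ for all $j\in J$.

Put $K=I\cap J$ if this set is non-empty, and $K=\{\min J\}$ otherwise. Let $k=|K|$ and $\ell=n-k$, so that $1\le\ell\le n-1$.

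**Lemma C.3.**

- (a) *If $\theta\le1$, then $\mathrm P_0[\mathcal E_J(\theta)]\lesssim(q\sin\theta)^\ell$.*
- (b) *For all $\theta$, $\mathrm P_0[\mathcal E_J(\theta)]\lesssim q^\ell\rho_k$, where $\rho_k=\exp\big(-\frac{\ell t^2}{2t^2+18n/k}\big)$.*
- (c) *If $\theta\le1$ and $\ell\ge\gamma n$, then with $b=\lceil\ell/2\rceil$,*
$$\mathrm P_0[\mathcal E_J(\theta)]\lesssim(4q\theta)^\ell\,\frac{(2t\theta n/\gamma)^b}{b!}.$$

*Proof.* Condition on $(g_i)_{i\in K}$ as well. Let $U$ be the orthogonal complement of $\operatorname{span}\{g_i-g_{i'}:i,i'\in K\}$. It has dimension $\ell+1$ and contains both $x$ and $y=x_J$. All $g_i$ with $i\in K$ have the same projection $p$ onto $U$. The projections $z_j$ of the rows with $j\in J\setminus K$ are independent standard Gaussians in $U$. The hyperplane of $U$ through $p$ and the $z_j$ has normal $y$ and height $h_J=\langle p,y\rangle$.

Write $p=h_Jy+p'$ and $z_j=h_Jy+v_j$. Let $V$ be the $\ell\times\ell$ matrix with rows $v_j\in U\cap y^\perp$. By (A.2), for $f\ge0$,
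$$\mathrm E_0f(y,V)=\frac2{d_\ell}\int_{\langle p,y\rangle>0}e^{-\ell\langle p,y\rangle^2/2}\;\mathrm E_V\big[f(y,V)\,|\det(V-\mathbf 1p'^T)|\big]\,\sigma(dy).\tag{C.1}$$
Here $\sigma$ is the uniform measure on the unit sphere of $U$, the matrix $V$ is standard Gaussian under $\mathrm E_V$, and $d_\ell=\mathrm E_V|\det V|$. The constant is identified by taking $p=0$ in (A.2). The factor $2$ arises because $\pm y$ define the same hyperplane.

Suppose that $J$ is regular with forces $\mu_j$, and let $M=\sum_{i\in K}\mu_i\ge n^{-3}$. Projecting (4.2) onto $U\cap y^\perp$ gives
$$Mp'+\sum_{j\in J\setminus K}\mu_jv_j=0.$$
Thus $-p'$ lies in the open cone spanned by the $v_j$. Moreover, the matrix determinant lemma gives
$$|\det(V-\mathbf 1p'^T)|=|\det V|\Big(1+\frac{1-M}M\Big)\le n^3|\det V|.\tag{C.2}$$
Changing the signs of rows preserves both $|\det V|$ and the Gaussian law. At most one of the $2^\ell$ sign patterns puts $-p'$ in the open cone. Hence (C.1), (C.2) and R1 bound the probability of $\mathcal E_J(\theta)$, up to a polynomial factor, by
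$$q^\ell\,\sigma\{y:\angle(x,y)\le\theta,\ \langle p,y\rangle\ge t-1/n\}.\tag{C.3}$$
Part (a) follows from Fact A.5.

For (b), if $k=1$ then $\rho_k\ge e^{-t^2/18}$ and (C.3) suffices. Otherwise $K\subset I$. Since $p$ is the projection of the centroid of $(g_i)_{i\in K}$, R3 gives
$$|p|^2\le h^2+|W_I^T\mathbf 1_K|^2/k^2\le t^2+9n/k.$$
The set $\{\langle p,y\rangle\ge t-1/n\}$ is either empty or a cap whose radius has cosine $(t-1/n)/|p|$. By Fact A.5 its measure is at most $\exp(-\ell(t-1/n)^2/(2|p|^2))\lesssim\rho_k$.

For (c), fix $y$ in (C.1) with $h\le h_J=\langle p,y\rangle\le t$ and $\vartheta=\angle(x,y)\in(0,\theta]$. Write $x=y\cos\vartheta+u\sin\vartheta$ with a unit vector $u\in U\cap y^\perp$. Set
$$\xi=Vu,\qquad\tau=\frac{h-h_J\cos\vartheta}{\sin\vartheta}\le h_J\tan\frac\vartheta2\le t\theta.$$
For $j\in J\setminus K$ we have $h-\langle g_j,x\rangle=(\tau-\xi_j)\sin\vartheta$. The balance of forces (4.2) for $J$ gives
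$$\sum_{j\in J}\mu_j\big(h-\langle g_j,x\rangle\big)=h-h_J\cos\vartheta=\tau\sin\vartheta.$$
On $\mathcal E_J(\theta)$ every summand is non-negative. Therefore
$$\tau-\xi_j\ge0\quad(j\in J\setminus K),\qquad\sum_{j\in J\setminus K}\mu_j(\tau-\xi_j)\le\tau.\tag{C.4}$$

Together with R2, this has two consequences. First, $0\le\tau-\xi_j\le n^3\tau$, so that $|\xi|\lesssim1$. Second, at least $\ell-\gamma n/2\ge\ell/2$ of the forces in (C.4) are at least $\gamma/(2n)$. So some $b$ of the non-negative numbers $\tau-\xi_j$ sum to at most $2t\theta n/\gamma$.

Under $\mathrm E_V$ the $\xi_j$ are independent with densities bounded by $1$. By the union bound and the formula for the volume of a simplex, the second consequence has probability at most $2^\ell(2t\theta n/\gamma)^b/b!$. Finally, $\xi$ is a column of $V$ in a suitable orthonormal basis, and $d_\ell=d_{\ell-1}\mathrm E\chi_\ell$. Hence
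$$\mathrm E_V\big[\,|\det V|\;\big|\;\xi\,\big]=|\xi|\,d_{\ell-1}\le|\xi|\,d_\ell.$$
Insert these bounds and (C.2) into (C.1). The admissible $y$ have measure at most $\theta^\ell$, and $2e^{-t^2/2}=4q$. This gives (c). ∎

### C.3 The remaining rows

Let $X_1,X_2$ be jointly Gaussian standard normals with correlation $\cos\theta$, and put $\Gamma(\theta)=\alpha\,\mathrm P[X_1\le t<X_2]$.

**Lemma C.4.** *The function $\Gamma$ is increasing and $B$-Lipschitz on $[0,\pi]$, with $\Gamma(\pi)=a$. Moreover,*
$$\Gamma(\theta)\ge B\theta/6\quad\text{for }\theta\le1/t,\qquad\Gamma(\theta)\ge a-2ae^{-t^2\theta^2/8}\quad\text{for all }\theta.$$

*Proof.* Clearly $\Gamma(0)=0$ and $\Gamma(\pi)=a$. The derivative of $\mathrm P[X_1>t,X_2>t]$ with respect to the correlation equals the joint density at $(t,t)$. Hence
$$\Gamma'(\theta)=\frac\alpha{2\pi}\exp\Big(-\frac{t^2}{1+\cos\theta}\Big)=\frac B\pi\exp\Big(-\frac{t^2}2\tan^2\frac\theta2\Big).$$
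For $\theta\le1/t$ this is at least $Be^{-1/2}/\pi\ge B/6$. Using $\tan(s/2)\ge s/2$ and (4.1), we also get
$$a-\Gamma(\theta)\le\frac B\pi\int_\theta^\infty e^{-t^2s^2/8}\,ds\le\frac B\pi\cdot\frac{\sqrt{2\pi}}t\,e^{-t^2\theta^2/8}\le2ae^{-t^2\theta^2/8}.\qquad∎$$

Now condition on $I$ being supporting. This multiplies the probability of $\mathcal E_J(\theta)$ by $(1-\Psi(h))^{-|J\setminus I|}\lesssim e^{2\Psi n}$. For $J$ to be supporting too, each of the at least $(\alpha-2)n$ rows outside $I\cup J$ must satisfy $\langle g_j,x_J\rangle\le t$. Given the rows in $I\cup J$, these events are independent. If $\angle(x,x_J)=\vartheta$, each has probability at most
$$1-\mathrm P[\langle g,x\rangle\le h,\ \langle g,x_J\rangle>t]\le1-\Gamma(\vartheta)/\alpha+1/n,$$
where $g$ is standard Gaussian. As $\Gamma/\alpha\le\Psi$, for $\vartheta\in[\theta-1/n,\theta]$ they all hold with probability $\lesssim e^{(2\Psi-\Gamma(\theta))n}$.

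The number of sets $J$ with a given value of $\ell$ is $\lesssim\binom n\ell(\alpha n)^\ell/\ell!$. This includes the at most $(\alpha n)^n/n!$ sets disjoint from $I$, which have $\ell=n-1$. Let $p_\ell(\theta)$ be the maximum of $\mathrm P_0[\mathcal E_J(\theta)]$ over the sets with a given $\ell$. Then
$$Y(\theta)\lesssim e^{4\Psi n}F(\theta),\qquad F(\theta)=e^{-\Gamma(\theta)n}\sum_{\ell=1}^{n-1}\binom n\ell\frac{(\alpha n)^\ell}{\ell!}\,p_\ell(\theta).\tag{C.5}$$

### C.4 Proof of Lemma C.1

Let $z=B\theta n$. Lemma C.4 gives $\Gamma(\theta)n\ge\Gamma(\theta/2)n\ge z/12$, and (4.1) gives $t\theta n\le z/a$. We use the inequality $z^je^{-z/r}/j!\le r^j$, valid for all $r>0$.

By Lemma C.3(a), the terms of $F(\theta)$ with $\ell<\gamma n$ contribute
$$\lesssim\sum_{\ell<\gamma n}\binom n\ell\frac{z^\ell e^{-z/12}}{\ell!}\le\sum_{\ell<\gamma n}\binom n\ell12^\ell\le(12e/\gamma)^{\gamma n}.$$
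For $\ell\ge\gamma n$ we use Lemma C.3(c). Since $1/(a\gamma)=\gamma^2$, the $\ell$th term is
$$\lesssim\binom n\ell\cdot\frac{(4z)^\ell e^{-z/24}}{\ell!}\cdot\frac{(2\gamma^2z)^be^{-z/24}}{b!}\le\binom n\ell96^\ell(48\gamma^2)^b\le\binom n\ell(672\gamma)^\ell.$$
These bounds sum to at most $e^{672\gamma n}$. For large $a$, each of $\gamma\ln(12e/\gamma)$, $672\gamma$ and $4\Psi$ is below $\varepsilon/4$. The lemma follows from (C.5). ∎

### C.5 Proof of Lemma C.2

Suppose first that $2/t<\theta\le1$. Lemma C.3(a) and the bound $n^\ell/\ell!\le e^n$ give $F(\theta)\lesssim e^{nf(\theta)}$, where
$$f(\theta)=1+\ln(1+B\sin\theta)-\Gamma(\theta).$$

*Case 1: $2/t<\theta\le a/t$.* Here $B\sin\theta\le2a^2$ and $\Gamma(\theta)\ge\Gamma(1/t)\ge a/6$. Thus $f(\theta)<0<\Sigma$.

*Case 2: $a/t<\theta\le1$.* By Lemma C.4,
$$f(\theta)\le\Sigma+\ln(\sin1+1/B)+2ae^{-a^2/8}<\Sigma.$$

*Case 3: $\theta>1$.* Now we use Lemma C.3(b) and Lemma C.4. With $k=n-\ell$,
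$$F(\theta)\lesssim\exp\big[(\Sigma+2ae^{-t^2/8})n\big]\sum_{k=1}^{n-1}\binom nkB^{-k}\rho_k.$$
We split the sum into three parts.

- The terms with $k\ge n/2$ contribute at most $2^nB^{-n/2}\le1$.
- For $n/t^2\le k<n/2$ we have $\rho_k\le e^{-n/40}$. These terms contribute at most $e^{n/B-n/40}\le1$.
- For $k<n/t^2$ we have $\rho_k\le e^{-kt^2/40}$. These terms contribute at most $\exp(ne^{-t^2/40})$.

Since $4\Psi+2ae^{-t^2/8}+e^{-t^2/40}\le\omega/2$, the lemma follows from (C.5) in all three cases. ∎

## Appendix D Proofs of Lemma 5.4 and Corollary 2.2

*Proof of Lemma 5.4.* Let $T=\{\lambda\in\mathbb S^{m-1}:\lambda\ge0,\ |\lambda|_1\le t^{-2}\sqrt n\}$. For $\lambda\in T$,
$$\langle\lambda,\zeta\rangle\le2t|\lambda|_1+|(\zeta-2t\mathbf 1)_+|.$$
Moreover, $\mathrm E(\zeta_1-2t)_+^2\le e^{-2t^2}$ and $\alpha\le t/\Psi\le e^{t^2}$. Hence $w(T)\le2\sqrt n/t+\sqrt m\,e^{-t^2}\le\sqrt n/4$. By Fact A.3(i) and (iii), w.h.p.
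$$|G^T\lambda|\ge\sqrt n/2\qquad\text{for all }\lambda\in T.\tag{D.1}$$

Assume (D.1), and let $x$ be as in the lemma. By the minimax theorem, with $\lambda$ ranging over probability vectors,
$$\min_{|z|\le2\eta}\max_j\big(\langle g_j,x+z\rangle-t-t^{-4}\big)=\max_\lambda\big(\langle\lambda,Gx-t\mathbf 1\rangle-t^{-4}|\lambda|_1-2\eta|G^T\lambda|\big).$$
The first term on the right is at most $\eta\sqrt n|\lambda|$. If $\lambda/|\lambda|\notin T$, this is at most $t^{-4}|\lambda|_1$. If $\lambda/|\lambda|\in T$, it is at most $2\eta|G^T\lambda|$ by (D.1). So the right-hand side is non-positive.

Thus there is $z$ with $|z|\le2\eta$ and $G(x+z)\le(t+t^{-4})\mathbf 1$. Since $(t+t^{-4})/(1-2\eta)\le t+2t^{-4}$, the point $(x+z)/|x+z|$ lies in $\mathcal S(t+2t^{-4})$. Its angle with $x$ is at most $\arcsin(2\eta)<1/t$. ∎

*Proof of Corollary 2.2.* Let $c>0$ be a small absolute constant and $\delta=2c/(at)$. Then
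$$\alpha\Psi(t-\delta)\ge a+\alpha\varphi(t)\delta\ge a+2c\ge a_*(t-\delta)+c.$$
By Theorem 1.1 the event $\mathcal U=\{\mathcal S(t-\delta)=\emptyset\}$ holds w.h.p. For any fixed unit vector $x$, symmetry gives
$$\mathrm E[\sigma(\mathcal S(t))\mathbf 1_{\mathcal U}]=\mathrm E\,\sigma(\mathcal S(t))\cdot\mathrm P[\mathcal U\mid x\in\mathcal S(t)].$$
By Markov's inequality it suffices to show that the last probability is at most $e^{-n/50}$.

Given $x\in\mathcal S(t)$, the gaps $r_j=t-\langle g_j,x\rangle$ are independent, with densities at most $2\varphi(t)e^{tr}$ on $[0,\infty)$. The projections of the rows onto $x^\perp$ form an independent $m\times(n-1)$ standard Gaussian matrix $X$. If $Xz\le r-\delta\mathbf 1$ for some $z\in x^\perp$, then $(x+z)/|x+z|\in\mathcal S(t-\delta)$, because $|x+z|\ge1$. By Farkas' lemma, $\mathcal U$ therefore implies that $X^T\lambda=0$ for some $\lambda$ in
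$$T=\{\lambda\in\mathbb S^{m-1}:\lambda\ge0,\ \langle\lambda,r-\delta\mathbf 1\rangle\le0\}.$$

For $\lambda\in T$ we have $\langle\lambda,\zeta\rangle\le|(\zeta+\mathbf 1-r/\delta)_+|$. Hence, if $T\neq\emptyset$, then $w(T)^2\le\sum_j\psi(r_j/\delta)$, where $\psi(s)=\mathrm E(\zeta_1+1-s)_+^2\in[0,2]$ for $s\geq0$. As $t\delta\le1$, the mean of this sum is at most
$$2m\varphi(t)\delta\int_0^\infty e^s\psi(s)\,ds=O(cn),$$
with an absolute implied constant. For small $c$ this is at most $n/8$. By the Chernoff bound, the sum is then at most $n/4$ except with probability $e^{-n/48}$. In that case Fact A.3(i) and (iii) show that $\min_{\lambda\in T}|X^T\lambda|=0$ has probability at most $e^{-n/9}$. Altogether $\mathrm P[\mathcal U\mid x\in\mathcal S(t)]\le e^{-n/48}+e^{-n/9}\le e^{-n/50}$. ∎
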